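\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\db}{\bar\partial}

\title[A line bundle proof of vanishing on Hartogs triangles]
{A line bundle proof of the $L^2$ vanishing theorem for projective
Hartogs triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J.~Chen recently obtained an $L^2$ estimate for $\db$ on $(p,q)$-forms
on a class of domains in $\mathbb P^n$ that includes the projective
Hartogs triangles. We derive it, with the same hypotheses and the same
constant, from Demailly's existence theorem for line bundles and the
contraction principle. The proof uses neither the curvature of bundles
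of higher rank nor Nakano positivity. The method also gives vanishing in
a larger range of bidegrees.
\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

We write $Z=(Z_0,\dots,Z_n)$ for homogeneous coordinates on
$\mathbb P^n$, $\zeta$ for standard affine coordinates, and
\[
 \omega=i\partial\db\log(1+|\zeta|^2),\qquad dV=\omega^n/n!
\]
for the Fubini--Study form and its volume form. A coframe is
\emph{unitary} if $\omega=i\sum_j\theta^j\wedge\bar\theta^j$. The forms
$\theta^I\wedge\bar\theta^J$ are then orthonormal, and $\|\cdot\|$ is the
resulting $L^2$ norm on a domain $\Omega\subset\mathbb P^n$. The operator
$\db^{p,q}$ is the distributional $\db$ on $L^2$ forms of bidegree
$(p,q)$, with its maximal domain, and
$H^{p,q}_{(2)}(\Omega)=\ker\db^{p,q}/\operatorname{im}\db^{p,q-1}$.

The real hypersurface $|Z_{n-1}|=|Z_n|$ divides $\mathbb P^n$, $n\geq2$,
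into the two \emph{projective Hartogs triangles} $\mathbb H_n^\pm$. In a
suitable affine chart, each is the set $\{|\zeta_1|<1\}$. Their boundary
is not Lipschitz, so the vanishing theorems of Henkin--Iordan \cite{HI00}
and Fu--Shaw \cite{FS22} do not cover them. Shaw showed that
$H^{2,1}_{(2)}(\mathbb H_2^\pm)$ is not Hausdorff, and asked whether
$H^{1,1}_{(2)}(\mathbb H_2^\pm)$ is Hausdorff or even zero
\cite[Corollary 5.2 and Section 6, Problem 5]{Sh25}. Chen settled the
question with the following theorem and its corollary.

\begin{theorem}[{\cite[Theorem 1.2]{Ch26}}]\label{thm-main}
Let $n\geq2$, $1\leq r\leq n$ and $a>0$. Assume that the domain
$\Omega\subset\mathbb P^n$ carries
\begin{enumerate}
\item a complete K\"ahler metric, and
\item a bounded smooth plurisubharmonic function $\varphi$ such that the
eigenvalues $\lambda_1\geq\dots\geq\lambda_n\geq0$ of
$i\partial\db\varphi$ relative to $\omega$ satisfy $\lambda_r\geq a$
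everywhere.
\end{enumerate}
If $1\leq p\leq r$ and $1\leq q\leq n$, then every $f\in\ker\db^{p,q}$
equals $\db u$ for some $u\in\operatorname{Dom}\db^{p,q-1}$ with
\begin{equation}\label{eq-main}
 \|u\|^2\leq\frac{n+1-p+a}{q\,a\,(r-p+1)}\,
 e^{\sup_\Omega\varphi-\inf_\Omega\varphi}\,\|f\|^2 .
\end{equation}
In particular, $H^{p,q}_{(2)}(\Omega)=0$ in these bidegrees.
\end{theorem}

\begin{corollary}[{\cite[Corollaries 1.3 and 1.4]{Ch26}}]\label{cor-main}
Let $\Omega\subset\mathbb C^n\subset\mathbb P^n$ be a pseudoconvex domain
on which $|\zeta_1|^2+\dots+|\zeta_r|^2<R^2$. Then the conclusion of
Theorem \ref{thm-main} holds with the constant
$\frac{n+2-p}{q(r-p+1)}e^{R^2}$. In particular,
$H^{1,q}_{(2)}(\mathbb H_n^\pm)=0$ for $1\leq q\leq n$.
\end{corollary}

Chen's proof starts from the Fubini--Study curvature tensor and computes
the curvature of the vector bundle
$K_{\mathbb P^n}^{-1}\otimes\Omega^p_{\mathbb P^n}$. It shows that the
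weight $e^{-\varphi}$ makes this bundle uniformly Nakano positive,
transfers the bound from $q=1$ to all $q$, and applies Demailly's theorem
for vector bundles. Takakura \cite[Corollary 2.3 and Theorem 1.1]{Ta26}
has since proved vanishing without a weight for $p<q$, and characterized
the pseudoconvex domains on which it holds for $p=q$. These results rest
on the same curvature, and they do not reach $p>q$.

The purpose of this note is to prove Theorem \ref{thm-main} from the
$L^2$ estimate for line bundles alone. We expand a closed $(p,q)$-form
$g$ in the differentials $dZ_0,\dots,dZ_n$ and solve $\db$ for each
coefficient separately. This gives linear operators $S$ and $T$ with
\[
 g=\db Sg+\omega\wedge Tg .
\]
Hypothesis (2) makes $w\mapsto T(f+\omega\wedge w)$ a contraction. If $w$
is its fixed point and $g=f+\omega\wedge w$, then $\omega\wedge w$ cancels
from the two sides, leaving $f=\db Sg$. The same cancellation in the norms
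gives \eqref{eq-main}.

The expansion in the $dZ_\nu$ is the classical Euler sequence, familiar
from the computation of Bott's formula \cite[Chapter I, \S1]{OSS80}, and
$\omega\wedge\cdot$ is its second fundamental form. Dominating a second
fundamental form by the curvature of a line bundle is Skoda's idea
\cite{Sk78}. Our one pointwise inequality, Lemma \ref{lem-error}, is a
dual form of the Cauchy--Schwarz step in the proof of
\cite[Lemma 2.3]{Ch26}. Absorbing an error term into the estimate for a
minimal solution is in the spirit of Berndtsson--Charpentier \cite{BC00}.
Our contribution is the fixed point argument, which takes the place of
the vector bundle theory.

The same expansion gives a further result, which is not needed for
Theorem \ref{thm-main}.

\begin{theorem}\label{thm-lef}
Let $\Omega\subset\mathbb P^n$ be a domain with a complete K\"ahler
metric. For $0\leq p<n$ and $1\leq q<n$, multiplication by $\omega$ is an
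isomorphism
\[
 H^{p,q}_{(2)}(\Omega)\longrightarrow H^{p+1,q+1}_{(2)}(\Omega).
\]
Under the hypotheses of Theorem \ref{thm-main}, we have
$H^{p,q}_{(2)}(\Omega)=0$ whenever $q\geq1$ and $p-q<r$.
\end{theorem}

\begin{remark}
The bound $p-q<r$ is sharp. For $r<n$, the product
$\mathbb D^r\times\mathbb C^{n-r}$ of a polydisc and an affine space
satisfies the hypotheses of Theorem \ref{thm-main}, and its group
$H^{r+1,1}_{(2)}$ has infinite dimension \cite[Theorem 1.5]{Ch26}. By
Theorem \ref{thm-lef}, so does $H^{r+q,q}_{(2)}$ for $1\leq q\leq n-r$.
\end{remark}

Section \ref{sec-main} contains the proofs of Theorem \ref{thm-main} and
Corollary \ref{cor-main}. Theorem \ref{thm-lef} is proved in
Section \ref{sec-lef}.

\section{Contraction estimate and proofs of main results}\label{sec-main}

\subsection{Demailly's existence theorem for line bundles}

The only $L^2$ existence result that we use is the following case of
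\cite[Theorem 4.1]{Dem82}; see also
\cite[Chapter VIII, Theorem 6.1]{Dem12}.

\begin{lemma}[Demailly]\label{lem-dem}
Let $(X,\omega)$ be a K\"ahler manifold of dimension $n$ that admits some
complete K\"ahler metric, and let $1\leq q\leq n$. Let $L$ be a
holomorphic line bundle with a smooth Hermitian metric. At each point,
write its curvature form as $i\sum_j\mu_j\theta^j\wedge\bar\theta^j$ in a
unitary coframe. Assume that all $\mu_j\geq0$ and that
$\mu_J:=\sum_{j\in J}\mu_j>0$ for $|J|=q$. If
$g=\sum_{|J|=q}\bar\theta^J\wedge g_J$ is a $\db$-closed, square-integrable
$L$-valued $(n,q)$-form, then $\db v=g$ has a solution with
\[
 \int_X|v|^2\,dV\leq\int_X\sum_{|J|=q}\frac{|g_J|^2}{\mu_J}\,dV,
\]
provided that the right side is finite.
\end{lemma}

The integrand on the right is the usual
$\langle[i\Theta(L),\Lambda]^{-1}g,g\rangle$, so it does not depend on the
choice of diagonalizing coframe. We always take the solution of least
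norm. It is the unique solution orthogonal to $\ker\db$, and hence is
linear in $g$.

From now on, $\Omega\subset\mathbb P^n$ admits a complete K\"ahler metric
and $\varphi$ is bounded, smooth and plurisubharmonic on $\Omega$. At each
point we choose a unitary coframe with
$i\partial\db\varphi=i\sum_j\lambda_j\theta^j\wedge\bar\theta^j$ and
$\lambda_1\geq\dots\geq\lambda_n$. For $0\leq p\leq n$ and $1\leq q\leq n$,
put
\[
 N=n+1-p,\qquad \mu_j=N+\lambda_j .
\]
Let $\|\cdot\|_\varphi$ be the $L^2$ norm with weight $e^{-\varphi}$; it is
equivalent to $\|\cdot\|$. For $g=\sum_{|J|=q}\bar\theta^J\wedge g_J$,
where the $g_J$ are $(p,0)$-forms or lie in a Hermitian line bundle, we
define a second norm by
\begin{equation}\label{eq-star}
 \|g\|_*^2:=\int_\Omega\sum_{|J|=q}\frac{|g_J|^2}{\mu_J}\,e^{-\varphi}dV
 \ \leq\ \frac1{qN}\|g\|_\varphi^2 .
\end{equation}

A section of $\mathcal O(-p)$ is a function $h$ with $h(tZ)=t^{-p}h(Z)$ for
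$t\in\mathbb C^*$, and its pointwise norm is $|Z|^p|h(Z)|$. An
$\mathcal O(-p)$-valued $(0,q)$-form is the same as an $(n,q)$-form with
values in the line bundle $K_{\mathbb P^n}^{-1}\otimes\mathcal O(-p)$. With
the weight $e^{-\varphi}$, this bundle has curvature
$(n+1)\omega-p\omega+i\partial\db\varphi$, whose eigenvalues are the
$\mu_j$. So for each closed $L^2$ $(0,q)$-form $g$ with values in
$\mathcal O(-p)$, Lemma \ref{lem-dem} gives a form $v$, linear in $g$, with
\begin{equation}\label{eq-scalar}
 \db v=g,\qquad \|v\|_\varphi\leq\|g\|_* .
\end{equation}

\subsection{Contraction estimate}

We identify forms on $\Omega$ with their pull-backs to the cone over
$\Omega$ in $\mathbb C^{n+1}\setminus\{0\}$. Give the cone the Hermitian
metric in which the $dZ_\nu/|Z|$ are orthonormal, and put
\[
 \gamma=-i\partial\log|Z|^2,\qquad\text{so that}\qquad\db\gamma=\omega .
\]
Then $\gamma,\theta^1,\dots,\theta^n$ is also an orthonormal coframe. By
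invariance under $U(n+1)$ and $\mathbb C^*$, it is enough to see this at
$Z=(1,0,\dots,0)$. There $\gamma=-i\,dZ_0$, and the $\omega$-unitary coframe
$d(Z_j/Z_0)$ equals $dZ_j$, $1\leq j\leq n$.

Let $F$ be a $\mathbb C^*$-invariant $(p,k)$-form on the cone that does not
involve $\bar\gamma$. Expanding its holomorphic part in the two coframes
gives unique expressions
\begin{equation}\label{eq-split}
 F=u+\gamma\wedge w=\sum_{M}F^M\wedge dZ_M,
 \qquad |u|^2+|w|^2=\sum_M|F^M|^2 ,
\end{equation}
where $M$ runs over the $p$-element subsets of $\{0,\dots,n\}$. The forms
$u$ and $w$ are invariant and involve neither $\gamma$ nor $\bar\gamma$, so
they are forms on $\Omega$, of bidegrees $(p,k)$ and $(p-1,k)$. Each $F^M$
is homogeneous of degree $-p$, so it is an $\mathcal O(-p)$-valued
$(0,k)$-form on $\Omega$. Its norm as such includes the factor
$|dZ_M|=|Z|^p$. Conversely, any pair $(u,w)$, or any family $(F^M)$,
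defines such an $F$. Differentiating gives
\begin{equation}\label{eq-dbar}
 \db F=(\db u+\omega\wedge w)-\gamma\wedge\db w
 =\sum_M\db F^M\wedge dZ_M .
\end{equation}
The correspondence $(u,w)\leftrightarrow(F^M)$ is a smooth bundle
isomorphism over $\Omega$. Hence \eqref{eq-dbar}, and the uniqueness of the
two expressions, also hold for distributions.

\begin{lemma}\label{lem-mod}
For $1\leq p,q\leq n$ there are linear maps
$S\colon\ker\db^{p,q}\to\operatorname{Dom}\db^{p,q-1}$ and
$T\colon\ker\db^{p,q}\to\ker\db^{p-1,q-1}$ such that
\[
 g=\db Sg+\omega\wedge Tg,\qquad
 \|Sg\|_\varphi^2+\|Tg\|_\varphi^2\leq\|g\|_*^2 .
\]
\end{lemma}

\begin{proof}
Write $g=\sum_M g^M\wedge dZ_M$. The $g^M$ are square-integrable by
\eqref{eq-split} and closed by \eqref{eq-dbar}. The norm identity in
\eqref{eq-split}, applied to each $(p,0)$-form $g_J$, gives
$\sum_M\|g^M\|_*^2=\|g\|_*^2$. Solve $\db F^M=g^M$ by \eqref{eq-scalar}, and
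write $\sum_MF^M\wedge dZ_M=u+\gamma\wedge w$. Then
\[
 \|u\|_\varphi^2+\|w\|_\varphi^2=\sum_M\|F^M\|_\varphi^2\leq\|g\|_*^2,
 \qquad g=(\db u+\omega\wedge w)-\gamma\wedge\db w .
\]
Since $g$ has no $\gamma$-component, $\db w=0$. Put $Sg=u$ and $Tg=w$.
\end{proof}

The hypothesis on the Levi form enters only in the next lemma.

\begin{lemma}\label{lem-error}
If $1\leq p\leq r$ and $\lambda_r\geq a>0$, then every $L^2$ form $w$ of
bidegree $(p-1,q-1)$ satisfies
\[
 \|\omega\wedge w\|_*^2\leq\kappa\|w\|_\varphi^2,\qquad
 \kappa:=\frac{r-p+1}{N+a}+\frac{n-r}{N}=1-\frac{a(r-p+1)}{N(N+a)}<1 .
\]
\end{lemma}

\begin{proof}
The coefficient of $\theta^I\wedge\bar\theta^J$ in $\omega\wedge w$ is
$c_{I,J}=\sum_{j\in I\cap J}\pm i\,w_{I\setminus j,J\setminus j}$. By the
Cauchy--Schwarz inequality,
\[
 \sum_{I,J}\frac{|c_{I,J}|^2}{\mu_J}
 \leq\sum_{I,J}\sum_{j\in I\cap J}
      \frac{|w_{I\setminus j,J\setminus j}|^2}{\mu_j}
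 \leq\sum_{I',J'}|w_{I',J'}|^2\sum_{j\notin I'}\frac1{\mu_j}.
\]
Since $|I'|=p-1$ and $\mu_1\geq\dots\geq\mu_n$, the last inner sum is at
most $1/\mu_p+\dots+1/\mu_n$. This is at most $\kappa$, because
$\mu_j\geq N+a$ for $j\leq r$ and $\mu_j\geq N$ for all $j$.
\end{proof}

\subsection{Proofs of main results}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The space $\ker\db^{p-1,q-1}$ is complete for $\|\cdot\|_\varphi$, and
multiplication by $\omega$ sends it into $\ker\db^{p,q}$. By Lemmas
\ref{lem-mod} and \ref{lem-error}, the affine map
\[
 w\longmapsto T(f+\omega\wedge w)
\]
sends this space to itself with Lipschitz constant at most
$\sqrt\kappa<1$. Let $w$ be its fixed point, and put
$u=S(f+\omega\wedge w)$. Lemma \ref{lem-mod} gives
$f+\omega\wedge w=\db u+\omega\wedge w$, that is, $\db u=f$. The two lemmas
also give
\[
 \|u\|_\varphi^2+\|w\|_\varphi^2
 \leq\bigl(\|f\|_*+\sqrt\kappa\,\|w\|_\varphi\bigr)^2
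 \leq\frac{\|f\|_*^2}{1-\kappa}+\|w\|_\varphi^2 ,
\]
where the last step is the Cauchy--Schwarz inequality against the unit
vector $(\sqrt{1-\kappa},\sqrt\kappa)$. Cancelling $\|w\|_\varphi^2$ and
using \eqref{eq-star}, we get
\[
 \|u\|_\varphi^2\leq\frac{\|f\|_\varphi^2}{qN(1-\kappa)}
 =\frac{n+1-p+a}{q\,a\,(r-p+1)}\,\|f\|_\varphi^2 .
\]
Bounding $e^{-\varphi}$ below by $e^{-\sup\varphi}$ on the left, and above by
$e^{-\inf\varphi}$ on the right, gives \eqref{eq-main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
The domain is Stein, so it has a complete K\"ahler metric. As in
\cite{Ch26}, take $\varphi=|\zeta_1|^2+\dots+|\zeta_r|^2$. Since
$\omega\leq i\partial\db|\zeta|^2$, we have $i\partial\db\varphi\geq\omega$ on
the span of $\partial/\partial\zeta_1,\dots,\partial/\partial\zeta_r$. Hence
$\lambda_r\geq1$, and Theorem \ref{thm-main} applies with $a=1$. The
triangles are the case $r=R=1$.
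\end{proof}

\section{Bijectivity of the Lefschetz map on
\texorpdfstring{$L^2$}{L2} Dolbeault cohomology groups}\label{sec-lef}

This section uses neither Lemma \ref{lem-error} nor the fixed point. It
therefore gives a second proof of the vanishing in Theorem
\ref{thm-main}, though not of the constant in \eqref{eq-main}.

\begin{proof}[Proof of Theorem \ref{thm-lef}]
For the first assertion we take $\varphi=0$. Surjectivity is Lemma
\ref{lem-mod} in bidegree $(p+1,q+1)$. For injectivity, let
$f\in\ker\db^{p,q}$ and suppose that $\omega\wedge f=\db v$ with $v\in L^2$.
By \eqref{eq-dbar}, the form $v-\gamma\wedge f$ is closed. Its coefficients
in the $dZ_M$ are thus closed $L^2$ $(0,q)$-forms with values in
$\mathcal O(-p-1)$. Since $p+1\leq n$ and $q\geq1$, we may apply
\eqref{eq-scalar} to each of them. This gives $L^2$ forms $u$ and $w$ with
\[
 v-\gamma\wedge f=\db(u+\gamma\wedge w).
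\]
Comparing $\gamma$-components by \eqref{eq-dbar}, we find $f=\db w$.

Now assume the hypotheses of Theorem \ref{thm-main}, and let $q\geq1$ and
$p-q<r$. If $p<q$, then
$H^{p,q}_{(2)}(\Omega)\cong H^{0,q-p}_{(2)}(\Omega)$, which vanishes by
\eqref{eq-scalar}. This case is \cite[Corollary 2.3]{Ta26}. If $p\geq q$,
then $H^{p,q}_{(2)}(\Omega)\cong H^{n,m}_{(2)}(\Omega)$ with
$m=n-p+q>n-r$. Any $m$ of the $\lambda_j$ have sum at least $a$. So
$H^{n,m}_{(2)}(\Omega)=0$ by Lemma \ref{lem-dem}, applied to the trivial
line bundle with metric $e^{-\varphi}$.
\end{proof}

\end{document}
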